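\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathbb U}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complete K\"ahler manifolds with imaginary Killing spinors.]
{Complete K\"ahler manifolds with imaginary Killing spinors.}
\author{Claude}
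\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the complete K\"ahler manifolds that carry an
imaginary K\"ahlerian Killing spinor.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines which complete K\"ahler manifolds carry an imaginary
K\"ahlerian Killing spinor. The problem goes back to K.-D. Kirchberg \cite{Kir},
and the best results so far are those of N. Ginoux and U. Semmelmann \cite{GS}.
We begin with the Riemannian results on which it is modelled.

A Killing spinor on a Riemannian spin manifold is a solution of
$\nabla_X\psi=\kappa X\cdot\psi$, where the constant $\kappa\neq0$ is real or
imaginary. Both cases are understood. For real $\kappa$, C. B\"ar \cite{Bar}
reduced the question to the holonomy of the metric cone. For imaginary $\kappa$,
H. Baum \cite{Bau} proved that a complete manifold with such a spinor is an
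exponential warped product over a manifold with a parallel spinor.

K\"ahler manifolds of complex dimension $m\geq2$ have no Killing spinors.
Kirchberg found the right substitute. When $m=2l-1$, it is a pair of spinors in
the two middle eigenbundles $\Sigma_{l-1}$, $\Sigma_l$ of the K\"ahler form,
coupled by a constant which is again real or imaginary. Compact manifolds with
\emph{real} K\"ahlerian Killing spinors were classified by A. Moroianu
\cite{Mor}. In the \emph{imaginary} case the metric can be scaled so that the
equation reads
\begin{equation}\label{KKS}
\nabla_X\psi+iX^{1,0}\cdot\psi_{l-1}+iX^{0,1}\cdot\psi_l=0,
\qquad \psi=\psi_{l-1}+\psi_l\in\Gamma(\Sigma_{l-1}\oplus\Sigma_l).
\end{equation}
The complex hyperbolic space $\C H^m$, with holomorphic sectional curvature
$-4$, has many solutions. They underlie the rigidity theorem of M. Herzlich
\cite{Her} and the positive mass theorem of D. Maerten and V. Minerbe \cite{MM}.

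Which other complete manifolds solve (\ref{KKS})? Kirchberg \cite{Kir} showed
that they are Einstein, and locally complex hyperbolic if $m=3$. Ginoux and
Semmelmann \cite{GS} found further examples, which we call \emph{horospherical}:
\begin{equation}\label{horo}
\HH(S)=\R\times S,\qquad g=dt^2+e^{4t}\theta^2+e^{2t}g_H .
\end{equation}
Here $S$ is a Sasakian manifold with contact form $\theta$ and transverse metric
$g_H$. They characterized these examples under extra algebraic assumptions on
the spinor, and left the general case open. Characterizations of related metrics
by the Hessian of a function were later given in \cite{GHPS1,GHPS2}. To our
knowledge, no classification has been obtained in any dimension $m\geq5$.

Baum's theorem suggests that the manifolds (\ref{horo}) might be the only
examples that are not locally complex hyperbolic. This is false: a second family
is needed. Let $N$ be a K\"ahler manifold with K\"ahler form $\Omega_N$, and let
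$E\to N$ be a Hermitian bundle of rank $r$ with curvature $-2i\Omega_N\id$. Its
open unit \emph{ball bundle} $B(E)$ has the K\"ahler metric
\begin{equation}\label{ball}
g=\cosh^2\!\rho\; g_N\oplus g_{\C H^r}.
\end{equation}
The sum refers to the horizontal and vertical spaces, and $\rho$ is the
hyperbolic distance to the centre of the fibre. Our main result is that the list
is then complete.

\begin{thm*}
Let $M$ be a complete spin K\"ahler manifold of complex dimension $m=2l-1$. Then
$M$ carries a non-zero imaginary K\"ahlerian Killing spinor if and only if one of
the following holds.
\begin{enumerate}
\item[(I)] $M=B(E)$, where $N$ is complete, has complex dimension $k\leq l-1$
and satisfies $\ric_N=-2(k+1)g_N$, and the flat bundle
$\Lambda^lE\otimes K_M^{1/2}|_N$ has a non-zero parallel section.
\item[(II)] $M=\HH(S)$, where $S$ is complete and has a non-zero transversally
parallel spinor of middle degree $l-1$.
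\end{enumerate}
\end{thm*}

The proof also describes all the spinors. No assumption is made on them, on the
topology, or on the geometry at infinity. If $N$ is simply connected, the last
condition in (I) is automatic. In particular, every simply connected compact
K\"ahler-Einstein manifold of negative curvature and dimension $k$, whose
canonical class is divisible by $k+1$, gives examples in all odd dimensions
$m\geq2k+1$. The metrics (\ref{ball}) are instances of Calabi's ansatz
\cite{Cal}; what is new is that they carry these spinors and that nothing else is
missing.

The key idea comes from \cite{MM}. Every K\"ahler manifold has a natural
connection which is flat exactly when the metric is locally complex hyperbolic,
and the square of a K\"ahlerian Killing spinor is parallel for it. In \cite{MM},
the vanishing of the mass yields enough spinors to make this connection flat. We
have a single spinor, hence a single parallel section. We regard it as an
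endomorphism of a Hermitian bundle of signature $(m,1)$, and use its normal form
to decompose $M$.

Two other sources should be acknowledged. The same parallel sections appear in
c-projective geometry \cite{CEMN}, and as parallel tensors on a cone
\cite{FR,MR}. The idea of splitting along a parallel subbundle is that of Gallot
\cite{Gal}, extended to indefinite real cones in \cite{ACGL}.

The method also covers the twisted spinors used in even dimensions in
\cite{BH,MM}. It further classifies the complete K\"ahler manifolds on which
Tanno's third order equation \cite{Tan}, with the hyperbolic sign, has a
non-constant solution.

The paper is organized as follows. Section 1 recalls Baum's theorem in the
language of connections. Section 2 introduces the complex hyperbolic connection,
the two families of models and the square of a spinor. Section 3 proves the
theorem. Section 4 treats even dimensions and Tanno's equation. An appendix gives
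an explicit example. All manifolds are assumed to be connected.

\section{The real hyperbolic case.}

This section contains nothing new and is not used later. It shows the pattern of
the argument in a simpler setting.

Let $(M,g)$ be a complete Riemannian spin manifold. Give the bundle
$\R z\oplus TM$ the Lorentz metric for which $z$ is a unit timelike vector
orthogonal to $TM$, and the connection
\[
D_Xz=X,\qquad D_XW=\nabla_XW+g(W,X)z .
\]
If $\nabla_X\psi=-\frac i2X\cdot\psi$ and $\psi\neq0$, then $u=|\psi|^2$
satisfies $\hess u=ug$. This means that $\sigma=uz-\nabla u$ is parallel. Since
$u$ stays positive along every geodesic, $\sigma$ is not spacelike. If $\sigma$
is timelike, then $u$ has a critical point and $M$ is the hyperbolic space. If
$\sigma$ is null, then $t=\log u$ has a unit gradient, whose flow writes the
metric as $dt^2+e^{2t}g_0$. These are the two cases in \cite{Bau}.

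In the K\"ahler setting the vector $\sigma$ is replaced by an endomorphism. An
eigenspace containing timelike vectors may have any dimension, so the critical
point is replaced by a submanifold $N$. The main task is to find out what the
spinor imposes on $N$.

\section{The complex hyperbolic connection.}

\subsection{The connection.}

Let $(M,g,J)$ be a K\"ahler manifold of complex dimension $m$, and let
$\Omega=g(\cdot,J\cdot)$. We view $TM$ as a complex bundle, with $iX=JX$. The
Hermitian product $\ip XY=g(X,Y)+i\Omega(X,Y)$ is complex linear in $X$. Every
Hermitian bundle below comes with a compatible connection, and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

Let $\T=\T_M=\C z\oplus TM$. We give it the Hermitian form $h$ of signature
$(m,1)$ which extends $\ip\cdot\cdot$, with $h(z,z)=-1$ and $z\perp TM$. The
formulas
\begin{equation}\label{conn}
D_Xz=X,\qquad D_XW=\nabla_XW+\ip WX z
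\end{equation}
define a connection preserving $h$. Up to normalization, the connection of
\cite{MM} is the one induced on the self-adjoint endomorphisms of $\T$.
Differentiating (\ref{conn}) gives
\begin{equation}\label{curv}
R^D=-2i\Omega\,\id+K,\qquad K(X,Y)z=0,\qquad K|_{TM}=R-R_0,
\end{equation}
where
\[
R_0(X,Y)W=\ip WXY-\ip WYX-2\Omega(X,Y)JW
\]
is the curvature tensor with constant holomorphic sectional curvature $-4$. Thus
$K$ has the symmetries of a K\"ahler curvature tensor. In particular, for a
tangent vector $W$,
\begin{equation}\label{null}
K(\cdot,\cdot)W=0\quad\Longleftrightarrow\quad K(W,\cdot)=0 .
\end{equation}
The complex trace of $K$ is
\begin{equation}\label{trace}
\tr K=\tr R+2i(m+1)\Omega .
\end{equation}
It vanishes if and only if $\ric=-2(m+1)g$.

The next lemma recognizes the connection $D$ without any reference to a metric.

\begin{lem}\label{recog}
Let $M$ be a manifold and $(\V,h,\tilde D)$ a Hermitian bundle of signature
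$(m,1)$ over $M$. Let $z$ be a section with $h(z,z)=-1$, and write
\[
\tilde D_Xz=i\lambda(X)z+\phi(X),\qquad \lambda(X)\in\R,\quad \phi(X)\in z^\perp .
\]
Assume that $\phi:TM\to z^\perp$ is an isomorphism, and that $z$ is an
eigenvector of every curvature operator of $\tilde D$. Then the Hermitian
structure transported to $TM$ by $\phi$ is K\"ahler, and $\phi$ identifies
$(\V,\tilde D-i\lambda)$ with $(\T_M,D)$.
\end{lem}

\begin{proof}
The connection $\tilde D-i\lambda$ preserves $h$ and maps $z$ to $\phi$. So it
has the form (\ref{conn}) for some unitary connection $\nabla$ on $TM$. The
torsion of $\nabla$ is the component along $z^\perp$ of the curvature applied to
$z$, which is zero. Hence $\nabla$ is the Levi-Civita connection, and $J$ is
parallel.
\end{proof}

Adding a scalar one-form to a connection changes neither its parallel subbundles
nor its parallel endomorphisms. We will also use the following standard fact.

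\begin{lem}\label{radial}
Let $q:M\to P$ be either the unit ball bundle of a Hermitian bundle, with its
Euler vector field $\mathcal R$, or the product $\R\times P$, with
$\mathcal R=\partial_t$. View $P$ as the zero section. Let $G\to M$ be a bundle
with a connection of curvature $R^G$, and identify $G$ with $q^*(G|_P)$ by
parallel transport along the rays.
\begin{enumerate}
\item If $R^G(\mathcal R,\cdot)$ is scalar, the connections of $G$ and
$q^*(G|_P)$ differ by a scalar one-form.
\item If $R^G(\mathcal R,\cdot)=0$, they agree. Restriction to $P$ is then a
bijection on parallel sections.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $a$ of the two connections satisfies $a(\mathcal R)=0$ and pulls
back to zero on $P$. Its Lie derivative along $\mathcal R$ is
$R^G(\mathcal R,\cdot)$. So the trace-free part of $a$ in the first case, and $a$
itself in the second, is invariant under the flow of $\mathcal R$. An invariant
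form which vanishes on $\mathcal R$ is the pull-back of its restriction to $P$.
\end{proof}

\subsection{The models.}\label{models}

\subsubsection*{Ball bundles}
Let $N$ be a complete K\"ahler manifold of complex dimension $k\geq0$. Let
$E\to N$ be a positive definite Hermitian bundle of rank $r$ with curvature
$-2i\Omega_N\id$, and let $q:B(E)\to N$ be its open unit ball bundle. We allow
$r=0$, in which case $B(E)=N$. On the pull-back of $\V=\T_N\oplus E$, consider
the section
\begin{equation}\label{zball}
z=\frac{z_N+w}{\sqrt{1-|w|^2}}=\cosh\rho\;z_N+\sinh\rho\;e,
\qquad w=\tanh\rho\;e,\quad |e|=1 .
\end{equation}
The curvature of $\V$ acts on $z_N$ and on $E$ by the same scalar, so $z$ is an
eigenvector. For horizontal $X$, we have $\phi(X)=\cosh\rho\;q_*X$. On the
vertical space, $\phi$ is an isomorphism onto $(\C z_N\oplus E)\cap z^\perp$, and
it induces the metric of the ball model of $\C H^r$.

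Lemma \ref{recog} therefore shows that (\ref{ball}) is a K\"ahler metric, of
dimension $m=k+r$. It is complete, because $(q,\rho)$ is a proper Lipschitz map
to $N\times\R$. The subbundles $q^*\T_N$ and $q^*E$ of $\T_M$ are parallel. Since
$\lambda$ vanishes on the zero section, $\T_M|_N=\T_N\oplus E$ as bundles with
connection. Finally, (\ref{curv}) gives $K=q^*(K^N\oplus0)$, where $K^N$ is the
tensor $K$ of $N$. Hence
\begin{equation}\label{Kball}
K(\partial_\rho,\cdot)=0,\qquad |K|=\cosh^{-2}\!\rho\;|K^N| .
\end{equation}

\subsubsection*{Horospherical manifolds}
Let $S$ be a complete Sasakian manifold of real dimension $2m-1$. We use the
following form of the definition. The manifold has a unit vector field $\xi$,
with dual one-form $\theta$. The bundle $H=\ker\theta$ is Hermitian, with metric
$g_H$ and fundamental form $\Omega_H$, and $d\theta=-2\Omega_H$. Moreover $H$ has
a unitary connection $\bar\nabla$, the transverse Levi-Civita connection, such
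that
\begin{equation}\label{torsion}
\bar\nabla_XY^H-\bar\nabla_YX^H=[X,Y]^H .
\end{equation}
We write $\bar R$ for its curvature.

Let $\V=\C n\oplus H\oplus\C n'$, where $n$ and $n'$ are null, orthogonal to $H$,
and $h(n,n')=1$. For sections $Y$ of $H$, set
\begin{equation}\label{Dhoro}
\tilde D_Xn=0,\qquad \tilde D_XY=\bar\nabla_XY-\ip Y{X^H}n,\qquad
\tilde D_Xn'=X^H+i\theta(X)n .
\end{equation}
This connection preserves $h$. By (\ref{torsion}), its curvature maps $n'$ to
$i(2\Omega_H+d\theta)n=0$. So the curvature is $0\oplus\bar R\oplus0$.

Pull $\V$ back to $\R\times S$ and put
\[
z=e^tn'-\tfrac12e^{-t}n,\qquad V=e^tn'+\tfrac12e^{-t}n,
\qquad\text{so that}\quad n=e^t(V-z).
\]
Then $\tilde D_{\partial_t}z=V$. For $X$ tangent to $S$, we find
$\tilde D_Xz=e^tX^H+ie^{2t}\theta(X)(V-z)$. Lemma \ref{recog} applies with
$\lambda=-e^{2t}\theta$. It gives the complete K\"ahler manifold $\HH(S)$ of
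(\ref{horo}), with $J\partial_t=e^{-2t}\xi$. The endomorphism $h(\cdot,n)n$ is
parallel, and $K=0\oplus\bar R\oplus0$. Together with (\ref{null}), this yields
\begin{equation}\label{Khoro}
K(\partial_t,\cdot)=0,\qquad |K|=e^{-2t}|\bar R| .
\end{equation}

\subsection{K\"ahlerian Killing spinors.}\label{spinors}

A spin structure on a K\"ahler manifold is a square root $\LL=K_M^{1/2}$ of the
canonical bundle $K_M=(\det TM)^{-1}$. The spinor bundle is the sum of the
bundles $\Sigma_p=\Lambda^pTM\otimes\LL$, where exterior powers are taken over
$\C$. In this description $X^{1,0}\cdot=X\wedge$ and $X^{0,1}\cdot=-\iota_X$,
where $\iota_X$ is the adjoint of $X\wedge$. Equation (\ref{KKS}) becomes
\begin{equation}\label{KKS2}
\nabla_X\psi_l+iX\wedge\psi_{l-1}=0,\qquad
\nabla_X\psi_{l-1}-i\,\iota_X\psi_l=0 .
\end{equation}

\begin{lem}\label{parallel}
A spinor $\psi_{l-1}+\psi_l$ solves (\ref{KKS2}) if and only if
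$\Psi=\psi_l+i\,z\wedge\psi_{l-1}$ is a parallel section of
$\Lambda^l\T\otimes\LL$.
\end{lem}

\begin{proof}
By (\ref{conn}),
\[
D_X\Psi=(\nabla_X\psi_l+iX\wedge\psi_{l-1})
+i\,z\wedge(\nabla_X\psi_{l-1}-i\,\iota_X\psi_l).\qedhere
\]
\end{proof}

From now on we identify $\psi$ with $\Psi$. The curvature of $\LL$ is
$-\frac12\tr R$. Since $m+1=2l$, formulas (\ref{curv}) and (\ref{trace}) show
that
\begin{equation}\label{spincurv}
\text{the curvature of }\Lambda^l\T\otimes\LL\text{ is }K-\tfrac12(\tr K)\id ,
\end{equation}
where $K$ acts as a derivation. On the models, (\ref{Kball}), (\ref{Khoro}) and
Lemma \ref{radial} therefore reduce the Killing equation to $N$ or to $S$.

On $\HH(S)$ this produces the spinors of \cite{GS}. Let $\LL_S$ be the bundle
$\LL|_S$ with the one-form $il\theta$ added to its connection. As
$D=\tilde D+i\theta$ on $S$, we have
\[
(\Lambda^l\T\otimes\LL)|_S=\Lambda^l\V\otimes\LL_S,\qquad \LL_S^2=(\det H)^{-1},
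\]
as bundles with connection. Thus $\Lambda^\bullet H\otimes\LL_S$ is the
transverse spinor bundle of $S$. For a section $\Phi$ of
$\Lambda^{l-1}H\otimes\LL_S$, formula (\ref{Dhoro}) gives
\begin{equation}\label{typeII}
\tilde D(n\wedge\Phi)=n\wedge\bar\nabla\Phi .
\end{equation}
So a transversally parallel spinor $\Phi$ of degree $l-1$ extends to a
K\"ahlerian Killing spinor on $\HH(S)$. We say that these spinors are of
\emph{null type}. They are exactly the parallel sections of
$n\wedge\Lambda^{l-1}n^\perp\otimes\LL$.

We now define the square of a spinor. Because we will apply it on a submanifold,
we allow any degree and any twisting bundle. Let $F$ be a positive definite
Hermitian bundle, and let $\Psi$ be a parallel section of $\Lambda^p\T\otimes F$.
The number $\varepsilon=h(\Psi,\Psi)$ is constant. The formula
\[
h(A_\Psi v,v')=-h(v\wedge\Psi,v'\wedge\Psi)
\]
defines a parallel self-adjoint endomorphism $A_\Psi$ of $\T$.

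\begin{lem}\label{square}
We have $\tr A_\Psi=-(m+1-p)\varepsilon$. Moreover
$h(A_\Psi v,v)\geq\max(0,\varepsilon)$ whenever $h(v,v)=-1$.
\end{lem}

\begin{proof}
The trace formula follows by expanding $\Psi$ in an $h$-orthonormal basis: each
monomial of degree $p$ omits $m+1-p$ basis vectors. If $h(v,v)=-1$, write
$\Psi=\Psi'+v\wedge\Psi''$, with $\Psi'$ and $\Psi''$ in the positive definite
space $\Lambda^\bullet v^\perp\otimes F$. Then $h(A_\Psi v,v)=|\Psi'|^2$ and
$\varepsilon=|\Psi'|^2-|\Psi''|^2$.
\end{proof}

\begin{rem}
For a K\"ahlerian Killing spinor, $2A_\Psi+\varepsilon\id$ is trace-free and
$h((2A_\Psi+\varepsilon\id)z,z)=|\psi|^2$. This is the parallel section called
$Q(\psi)$ in \cite{MM}.
\end{rem}

\section{Toward the classification.}

In this section $M$ is a complete K\"ahler manifold. A subbundle of $\T$ is
\emph{Lorentzian} if its fibres contain timelike vectors. We call $M$
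\emph{primitive} if $\T$ has no parallel Lorentzian subbundle other than itself.

\subsection{Two splitting results.}

\begin{prop}\label{elliptic}
Let $\U\subset\T$ be a parallel Lorentzian subbundle of rank $k+1$. Then $M$ is
holomorphically isometric to a ball bundle $B(E)$ over a complete K\"ahler
manifold $N$ of complex dimension $k$, and $\U$ corresponds to $q^*\T_N$.
\end{prop}

\begin{proof}
We may assume $\U\neq\T$. Let $\pi$ be the orthogonal projection onto the
positive definite parallel subbundle $\U^\perp$, and let $Z$ be the zero set of
$\pi z$. Along a unit speed geodesic $\gamma$ we have $Dz=\gamma'$ and
$D\gamma'=z$. In a $D$-parallel frame, this gives
\begin{equation}\label{geod}
z(s)=\cosh s\;z(0)+\sinh s\;\gamma'(0).
\end{equation}

\emph{The base.} At a point outside $Z$, write $z=\cosh\rho\;z_0+\sinh\rho\;e$,
with $\rho>0$, $z_0\in\U$ unit timelike and $e\in\U^\perp$ unit. The vector
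$-(\sinh\rho\;z_0+\cosh\rho\;e)$ is a unit vector in $z^\perp=TM$. By
(\ref{geod}) and completeness, the geodesic in this direction reaches $Z$ at time
$\rho$. So $Z$ is not empty.

At a point of $Z$ we have $\U^\perp\subset TM$, and the derivative
$X\mapsto\pi X$ of $\pi z$ is surjective. Hence $Z$ is a closed complex
submanifold, with tangent bundle $\U\cap TM$ and normal bundle $\U^\perp$. Let
$N$ be a component of $Z$ and let $E=\U^\perp|_N$. Since $D$ preserves $\U$ and
$\U^\perp$, formula (\ref{conn}) shows that $N$ is totally geodesic. It also
shows that $\U|_N=\T_N$ and $\T|_N=\T_N\oplus E$, as bundles with connection.

\emph{The curvature.} Every operator $K(X,Y)$ commutes with $\pi$ and kills $z$.
So it kills both $\pi z$ and $z-\pi z$. Let $\gamma$ be the geodesic leaving $N$
in a unit direction $e\in E$. For $s>0$, formula (\ref{geod}) shows that
$\gamma'(s)$ is a linear combination of these two vectors. By (\ref{null}) and
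continuity,
\begin{equation}\label{Kgamma}
K(\gamma'(s),\cdot)=0\qquad\text{for all }s\geq0 .
\end{equation}
At $s=0$ this says that $K(X,Y)e=0$. Therefore $E$ has curvature
$-2i\Omega_N\id$, and the model $B(E)$ is defined.

\emph{The isometry.} Define a smooth map $\Theta:B(E)\to M$ by
$\Theta(\tanh\rho\;e)=\exp(\rho e)$. Identify $\Theta^*\T$ with
$q^*(\T_N\oplus E)$ by parallel transport along the rays. By (\ref{Kgamma}) and
Lemma \ref{radial}, the two connections differ by a scalar one-form. By
(\ref{geod}), the section $\Theta^*z$ becomes the section (\ref{zball}). Taking
the component along $z^\perp$ of its derivative, we get $d\Theta=\phi$. So
$\Theta$ is a holomorphic local isometry. Since $B(E)$ is complete, $\Theta$ is a
covering.

Finally, $|\pi z|=\sinh\rho$ at the point $\Theta(\tanh\rho\;e)$. Hence
$\Theta^{-1}(Z)$ is the zero section, on which $\Theta$ is injective. The
covering thus has one sheet.
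\end{proof}

\begin{prop}\label{parabolic}
Suppose that $\T$ has a parallel endomorphism of the form $h(\cdot,n)n$, with $n$
null and non-zero. Then $M$ is holomorphically isometric to $\HH(S)$ for a
complete Sasakian manifold $S$. Up to a phase, $n$ is the vector so denoted in
paragraph \ref{models}.
\end{prop}

\begin{proof}
The vector $n$ is defined up to a phase, which we fix by requiring
$h(n,z)=e^t>0$. Then $n=e^t(V-z)$ for a unit vector field $V$. The assumption
means that $D_Xn=i\mu(X)n$ for a real one-form $\mu$. By (\ref{conn}), this reads
\[
\nabla_XV+\ip VXz-X=(i\mu-dt)(X)\,(V-z).
\]
Separating the components, we obtain
\begin{equation}\label{V}
V=\nabla t,\qquad \nabla_XV=X-\ip VXV .
\end{equation}
Thus $\nabla V$ equals $0$ on $V$, $2$ on $JV$, and $1$ on $H=\{V,JV\}^\perp$.

The flow of $V$ is complete. It identifies $M$ with $\R\times S$, where
$S=t^{-1}(0)$ is complete. Let $\hat\theta=g(JV,\cdot)$, and let $\mathsf L_V$
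denote the Lie derivative. From (\ref{V}) we get
\[
\mathsf L_V\hat\theta=2\hat\theta,\qquad
\mathsf L_Vg=4\hat\theta^2+2g|_H,\qquad (\mathsf L_VJ)|_H=0 .
\]
So the flow preserves $H$ and $J|_H$, and the metric has the form (\ref{horo}),
with $\theta=\hat\theta|_S$ and $\xi=JV|_S$.

It remains to check that $S$ is Sasakian. For $X$ tangent to $S$, the tangential
part of $\nabla_X\xi$ is $JX^H$, by (\ref{V}). This gives $d\theta=-2\Omega_H$.
It also shows that the unitary connection
$\bar\nabla_XY=(\nabla_XY)^H-\theta(X)JY$ on $H$ satisfies (\ref{torsion}).
\end{proof}

\subsection{Primitive manifolds.}

We now show that on a primitive manifold only spinors of null type can exist.
Here $m\geq1$.

\begin{lem}\label{normal}
Let $M$ be primitive, and let $A$ be a parallel self-adjoint endomorphism of
$\T$.
\begin{enumerate}
\item If $m\geq2$ and $A$ is not scalar, then $\T$ has a parallel endomorphism
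$h(\cdot,n)n$ with $n$ null and non-zero.
\item If, at some point, $h(Av,v)$ is bounded from below on the set
$\{h(v,v)=-1\}$, then $A=\mu\id+c\,h(\cdot,n)n$, with $n$ null and $\mu,c$ real.
\end{enumerate}
\end{lem}

\begin{proof}
The characteristic polynomial of $A$ is constant and has real coefficients. Its
irreducible factors over $\R$ split $\T$ into mutually orthogonal parallel
subbundles, one of which is Lorentzian. As $M$ is primitive, there is only one
irreducible factor.

Suppose that its roots $\mu,\bar\mu$ are not real. The two generalized
eigenspaces are then totally isotropic, hence of dimension one, and $m=1$. Choose
eigenvectors $n,n'$ for $\mu,\bar\mu$, with $h(n,n')=1$. For real $t$, the vector
$v=n+(it-\frac12)n'$ satisfies $h(v,v)=-1$ and $h(Av,v)=-\re\mu+2t\im\mu$. So
this case is excluded in both statements.

Thus $A=\mu\id+B$, with $\mu$ real and $B$ nilpotent. If $B=0$, there is nothing
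to prove. Otherwise, let $j\geq1$ be such that $B^j\neq0$ and $B^{j+1}=0$. The
image of $B^j$ is totally isotropic, so it is a null line. Since $B^j$ is
self-adjoint, $B^j=\pm h(\cdot,n)n$. This proves the first statement.

For the second one, we must exclude $j\geq2$. Choose $v$ with
$b=h(B^jv,v)\neq0$. If $j\geq3$, the independent vectors $B^{j-1}v$ and $B^jv$
span a totally isotropic plane, which is impossible. If $j=2$, let
$x=v+tBv+sB^2v$, with $s$ and $t$ real. Then
\[
h(x,x)=h(v,v)+2t\,h(Bv,v)+(t^2+2s)b,\qquad h(Bx,x)=h(Bv,v)+2tb .
\]
For each $t$ we can choose $s$ so that $h(x,x)=-1$. Then $h(Ax,x)$ is not bounded
from below.
\end{proof}

\begin{prop}\label{primitive}
Let $M$ be primitive, let $F$ be a positive definite Hermitian bundle, and let
$1\leq p\leq m$. If $\Psi$ is a non-zero parallel section of
$\Lambda^p\T\otimes F$, then $A_\Psi=h(\cdot,n)n$ with $n$ null and non-zero, and
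$\Psi$ takes values in $n\wedge\Lambda^{p-1}n^\perp\otimes F$.
\end{prop}

\begin{proof}
We work at one point. By Lemmas \ref{square} and \ref{normal}, we have
$A_\Psi=\mu\id+c\,h(\cdot,n)n$. We may take $n\neq0$, allowing $c=0$. Taking the
trace gives $-\mu=\frac{m+1-p}{m+1}\,\varepsilon$.

On the set $\{h(v,v)=-1\}$ we have $h(A_\Psi v,v)=-\mu+c\,|h(v,n)|^2$, and
$|h(v,n)|$ takes arbitrarily small values. So Lemma \ref{square} yields
\[
\frac{m+1-p}{m+1}\,\varepsilon\geq\max(0,\varepsilon).
\]
The fraction lies strictly between $0$ and $1$. Hence $\varepsilon=0$ and
$\mu=0$.

Choose a null vector $n'$ with $h(n,n')=1$, let $H=\{n,n'\}^\perp$, and write
\[
\Psi=\Phi_0+n\wedge\Phi_1+n'\wedge\Phi_2+n\wedge n'\wedge\Phi_3,
\qquad \Phi_j\in\Lambda^\bullet H\otimes F .
\]
Note that $h(n\wedge n',n\wedge n')=-1$. First,
$0=h(A_\Psi n,n)=|\Phi_2|^2$. Then $\varepsilon=0$ gives $|\Phi_0|=|\Phi_3|$.
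Next, for $w\in H$,
\[
0=h(A_\Psi w,w)=|w\wedge\Phi_3|^2-|w\wedge\Phi_0|^2 .
\]
We sum this over a unitary basis of $H$, which has rank $m-1$. Since $\Phi_3$ and
$\Phi_0$ have degrees $p-2$ and $p$, we obtain
\[
(m+1-p)|\Phi_3|^2=(m-1-p)|\Phi_0|^2 .
\]
Therefore $\Phi_0=\Phi_3=0$ and $\Psi=n\wedge\Phi_1$. Finally
$c=h(A_\Psi n',n')=|\Phi_1|^2>0$, and we absorb $c$ into $n$.
\end{proof}

\subsection{The classification.}\label{classif}

Assume now that $M$ is spin and that $m=2l-1$. Choose a parallel Lorentzian
subbundle of $\T$ of minimal rank $k+1$. By Proposition \ref{elliptic},
$M=B(E)$, where $E\to N$ has rank $r=m-k\geq0$. The manifold $N$ is primitive,
because a parallel Lorentzian subbundle of $\T_N$ pulls back to one of $\T_M$.

By (\ref{Kball}), (\ref{spincurv}) and Lemma \ref{radial}, the K\"ahlerian
Killing spinors of $M$ correspond bijectively to the parallel sections of
\begin{equation}\label{decomp}
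(\Lambda^l\T\otimes\LL)|_N=\bigoplus_{p=0}^{k+1}
\Lambda^p\T_N\otimes\Lambda^{l-p}E\otimes\LL|_N .
\end{equation}
The connection preserves each summand, so we can treat them one at a time.

\emph{The extreme summands.} For $p=0$ we get $\FF=\Lambda^lE\otimes\LL|_N$. We
have $r+k+1=2l$ and $\LL^{-2}|_N=\det TN\otimes\det E$. So for $p=k+1$ we get
\[
\det TN\otimes\Lambda^{r-l}E\otimes\LL|_N
=\det TN\otimes\det E\otimes\Lambda^lE^*\otimes\LL|_N=\FF^* .
\]
The bundle $\FF$ is non-zero if and only if $r\geq l$, that is, $k\leq l-1$. By
(\ref{spincurv}) and $K=q^*(K^N\oplus0)$, its curvature is the scalar two-form
$-\frac12\tr K^N$. If $\FF$ or $\FF^*$ has a non-zero parallel section, this form
vanishes. Then $\ric_N=-2(k+1)g_N$ and $\FF$ is flat. The parallel sections of
$\FF$ and $\FF^*$ correspond to each other through the Hermitian metric.

\emph{The other summands.} Let $\Psi$ be a non-zero parallel section of a summand
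with $1\leq p\leq k$. We apply Proposition \ref{primitive} on $N$, with
$F=\Lambda^{l-p}E\otimes\LL|_N$. It provides a parallel endomorphism
$h(\cdot,n)n$ of $\T_N$. Extended by zero on $E$ and pulled back, this is a
parallel endomorphism of $\T_M$. By Proposition \ref{parabolic}, both $N$ and $M$
are horospherical.

Along $N$, the section $\Psi$ lies in the subbundle
$n\wedge\Lambda^{l-1}n^\perp\otimes\LL$. This subbundle is parallel on $M$, so
the Killing spinor extending $\Psi$ lies in it everywhere. By (\ref{typeII}),
this spinor comes from a transversally parallel spinor of degree $l-1$.

Conversely, (\ref{decomp}) holds on any ball bundle, whether or not $N$ is
primitive. So a parallel section of $\FF$ always extends to a K\"ahlerian Killing
spinor. The converse for $\HH(S)$ is (\ref{typeII}). This establishes the theorem
of the introduction, in the following more precise form.

\begin{thm}\label{main}
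A complete spin K\"ahler manifold $M$ of complex dimension $m=2l-1$ carries a
non-zero imaginary K\"ahlerian Killing spinor if and only if it satisfies
\emph{(I)} or \emph{(II)}. Write $M=B(E)$ with $N$ primitive and $r\geq0$. Then
every imaginary K\"ahlerian Killing spinor is the sum of the extension of a
parallel section of $\FF\oplus\FF^*$ and of spinors of null type. The latter do
not occur in this sum unless $N$ is horospherical.
\end{thm}

\begin{rem}\label{simply}
Suppose that $N$ is simply connected in (I). The bundle $E$ is projectively flat,
so $E=L^{\oplus r}$ for a line bundle $L$ with curvature $-2i\Omega_N$. By
(\ref{trace}), $L^{k+1}=\det TN$. Conversely, let $N$ be complete with
$\ric_N=-2(k+1)g_N$, and let $L$ be such a root. If $k+r=2l-1$, then
$B(L^{\oplus r})$ is spin, with $\LL|_N=L^{-l}$, and $\FF$ is the trivial bundle
$\Lambda^l\C^r$.
\end{rem}

The classification shows that a single spinor is enough for rigidity at infinity.

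\begin{cor}\label{decay}
Let $M$ be a complete spin K\"ahler manifold with a non-zero imaginary
K\"ahlerian Killing spinor, and let $d$ be the distance to a fixed point. If
$|R-R_0|=o(e^{-2d})$ at infinity, then $M$ has constant holomorphic sectional
curvature $-4$.
\end{cor}

\begin{proof}
In case (I) we have $r\geq1$, and $d\geq\rho-C$ because $\rho$ is $1$-Lipschitz.
Letting $\rho\to\infty$ in a fibre, (\ref{Kball}) gives $K^N=0$. In case (II),
the same argument with $t\to+\infty$ and (\ref{Khoro}) gives $\bar R=0$.
\end{proof}

The example in the appendix shows that $o$ cannot be replaced by $O$.

\section{Even dimensions and Tanno's equation.}

\subsection{Twisted spinors.}

Let $m$ be arbitrary, and let $1\leq l\leq m$. Any Hermitian line bundle $\LL$
defines a spin$^c$ structure with connection, whose spinor bundle is
$\Lambda^\bullet TM\otimes\LL$. We call the solutions of (\ref{KKS2}) twisted
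Killing spinors of degree $l$. Lemma \ref{parallel} holds for them without
change.

We say that $\LL$ is \emph{adapted} to $l$ if its curvature is
\[
-\tfrac12\tr R-i(m+1-2l)\Omega .
\]
For $m=2l-1$, spin structures are adapted. For $m=2l$, we recover the twisted
spinors of \cite{BH,MM}, for which $\LL=K_M^{l/(m+1)}$ on $\C H^m$.

\begin{thm}\label{even}
Let $M$ be a complete K\"ahler manifold and let $\LL$ be adapted to $l$. There is
a non-zero twisted Killing spinor of degree $l$ if and only if one of the
following holds.
\begin{enumerate}
\item[(I)] $M=B(E)$, where $N$ has complex dimension $k$ and
$\ric_N=-2(k+1)g_N$, and one of the flat bundles
\[
\Lambda^lE\otimes\LL|_N,\qquad \det TN\otimes\Lambda^{l-k-1}E\otimes\LL|_N
\]
has a non-zero parallel section. This requires $k\leq\max(m-l,\,l-1)$.
\item[(II)] $M=\HH(S)$, and $\Lambda^{l-1}H\otimes\LL_S$ has a non-zero parallel
section.
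\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{curv}) and (\ref{trace}), adaptedness is exactly the condition under
which (\ref{spincurv}) holds. So the decomposition (\ref{decomp}) is still valid.
The two bundles in (I) are its extreme summands, and their curvatures are
$-\frac12\tr K^N$ and $\frac12\tr K^N$. They are non-zero when $l\leq m-k$ and
when $k+1\leq l$, respectively. The other summands are treated as in paragraph
\ref{classif}. Indeed, neither Proposition \ref{primitive} nor (\ref{typeII})
uses the relation $m=2l-1$.
\end{proof}

\subsection{The third order equation.}

Let $A$ be a parallel self-adjoint endomorphism of $\T$, and let $u=h(Az,z)$.
Differentiating with (\ref{conn}), we find
\begin{equation}\label{jets}
h(Az,X)=\tfrac12\ip{\nabla u}X,\qquad
h(AX,Y)=\tfrac12\ip{\nabla_X\nabla u}Y-u\ip XY,
\end{equation}
and then
\begin{equation}\label{tanno}
\begin{split}
(\nabla_X\hess u)(Y,Z)={}&2\,du(X)\,g(Y,Z)+g(X,Y)\,du(Z)+g(X,Z)\,du(Y)\\
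&-g(JX,Y)\,du(JZ)-g(JX,Z)\,du(JY).
\end{split}
\end{equation}
With the opposite sign on the right, this is the equation by which Tanno
\cite{Tan} characterized $\C P^m$ among complete K\"ahler manifolds. The
hyperbolic sign allows many more manifolds, and we can list them.

\begin{thm}\label{thmtanno}
Let $M$ be a complete K\"ahler manifold of complex dimension $m\geq2$. The
following are equivalent.
\begin{enumerate}
\item Equation (\ref{tanno}) has a non-constant solution.
\item For some $l\in\{1,\dots,m\}$ and some Hermitian line bundle $\LL$, there is
a non-zero twisted Killing spinor of degree $l$.
\item $M$ is a ball bundle $B(E)$ with $r\geq1$, or is horospherical.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3). On $B(E)$, the projection onto $q^*E$ is parallel and gives the
solution $u=\sinh^2\rho$. The parallel line $\Lambda^rq^*E\subset\Lambda^r\T$,
twisted by its dual, gives a spinor of degree $r$. On $\HH(S)$, the endomorphism
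$h(\cdot,n)n$ gives $u=e^{2t}$. The parallel line $\C n$ has a parallel norm for
which $n$ has length one. Twisted by its dual, it gives a spinor of degree one.
So (1) and (2) hold.

For the converse implications we may assume that $M$ is primitive, by Proposition
\ref{elliptic}. Then (2) implies (3), by Propositions \ref{primitive} and
\ref{parabolic}.

Assume (1). We first check that $\hess u$ is $J$-invariant. The right-hand side
of (\ref{tanno}) is $J$-invariant in $(Y,Z)$, so the antilinear part $B$ of
$\nabla\nabla u$ is parallel. Skew-symmetrizing (\ref{tanno}) in $(X,Y)$ gives
$K(X,Y)\nabla u=0$. At a point where $\nabla u\neq0$, let $v=\nabla u/|\nabla u|$
and let $\Pi$ be the orthogonal projection onto $\C v$. By (\ref{null}),
\[
R(v,Jv)=R_0(v,Jv)=2J(\id+\Pi).
\]
This operator commutes with $B$, while $J$ anticommutes with $B$. So $B$
anticommutes with the positive operator $\id+\Pi$, which forces $B=0$.

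Consequently $h(Az,z)=u$ and (\ref{jets}) define a self-adjoint endomorphism $A$
of $\T$. The components $(z,z)$ and $(z,Y)$ of $DA$ vanish by construction, and
the components $(Y,Z)$ vanish by (\ref{tanno}). Since $u$ is not constant, $A$ is
not scalar. Lemma \ref{normal} and Proposition \ref{parabolic} give (3).
\end{proof}

\appendix
\section*{Appendix: an example.}

Let $k\geq2$, and let $N\subset\C P^{k+1}$ be a smooth hypersurface of degree
$2k+3$. It is simply connected, and $K_N=\mathcal O(k+1)$ by adjunction. By the
theorem of Aubin and Yau \cite{Aub,Yau}, a compact complex manifold with ample
canonical bundle has a K\"ahler-Einstein metric of negative curvature. We
normalize it by $\ric_N=-2(k+1)g_N$.

The line bundle $L=\mathcal O(-1)|_N$ is a $(k+1)$-th root of $\det TN$, so it
inherits a connection with curvature $-2i\Omega_N$. Let $l\geq k+1$ and
$r=2l-1-k$. By Remark \ref{simply}, $M=B(L^{\oplus r})$ is a complete, simply
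connected, spin K\"ahler manifold of type (I).

Being compact, $N$ is neither horospherical nor a ball bundle of positive rank.
So it is primitive, and Theorem \ref{main} shows that the imaginary K\"ahlerian
Killing spinors of $M$ form a space of dimension exactly $2\binom rl$. The
smallest case is a bundle of $3$-balls over a surface of degree seven. It has
complex dimension five and carries two independent spinors.

Let $(e_j)$ be the standard basis of $\C^r$. For the spinor defined by
$e_1\wedge\dots\wedge e_l$, formula (\ref{zball}) gives
\[
|\psi_{l-1}|^2=\frac{|w_1|^2+\dots+|w_l|^2}{1-|w|^2},\qquad
|\psi_l|^2=1+|\psi_{l-1}|^2 .
\]

The manifold $M$ is not locally complex hyperbolic, since it contains the
totally geodesic, compact, simply connected complex submanifold $N$. It is not
horospherical either: the K\"ahler form of $\HH(S)$ is the exact form
$-\frac12d(e^{2t}\theta)$, so $\HH(S)$ has no compact complex submanifold of
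positive dimension. Finally, (\ref{Kball}) and the compactness of $N$ give
$|R-R_0|=O(e^{-2d})$. The rate in Corollary \ref{decay} is therefore optimal in
every odd dimension $m\geq5$.

\begin{thebibliography}{GHPS2}

\bibitem[ACGL]{ACGL} D. V. Alekseevsky, V. Cort\'es, A. S. Galaev, T. Leistner,
\emph{Cones over pseudo-Riemannian manifolds and their holonomy}, J. Reine Angew.
Math. 635 (2009), 23--69.

\bibitem[Aub]{Aub} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978), 63--95.

\bibitem[B\"ar]{Bar} C. B\"ar, \emph{Real Killing spinors and holonomy}, Comm.
Math. Phys. 154 (1993), 509--521.

\bibitem[Bau]{Bau} H. Baum, \emph{Complete Riemannian manifolds with imaginary
Killing spinors}, Ann. Global Anal. Geom. 7 (1989), 205--226.

\bibitem[BH]{BH} H. Boualem, M. Herzlich, \emph{Rigidity at infinity for
even-dimensional asymptotically complex hyperbolic spaces}, Ann. Sc. Norm. Super.
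Pisa Cl. Sci. (5) 1 (2002), 461--469.

\bibitem[Cal]{Cal} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es
holomorphes}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 269--294.

\bibitem[CEMN]{CEMN} D. M. J. Calderbank, M. G. Eastwood, V. S. Matveev,
K. Neusser, \emph{C-projective geometry}, Mem. Amer. Math. Soc. 267 (2020).

\bibitem[FR]{FR} A. Fedorova, S. Rosemann, \emph{The Tanno theorem for
K\"ahlerian metrics with arbitrary signature}, Differential Geom. Appl. 29
(2011).

\bibitem[Gal]{Gal} S. Gallot, \emph{\'Equations diff\'erentielles
caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979),
235--267.

\bibitem[GHPS1]{GHPS1} N. Ginoux, G. Habib, M. Pilca, U. Semmelmann, \emph{An
Obata-type characterisation of Calabi metrics on line bundles}, North-West. Eur.
J. Math. 6 (2020).

\bibitem[GHPS2]{GHPS2} N. Ginoux, G. Habib, M. Pilca, U. Semmelmann, \emph{An
Obata-type characterization of doubly-warped product K\"ahler manifolds},
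M\"unster J. Math. 14 (2021).

\bibitem[GS]{GS} N. Ginoux, U. Semmelmann, \emph{Imaginary K\"ahlerian Killing
spinors I}, Ann. Global Anal. Geom. 40 (2011), 467--495.

\bibitem[Her]{Her} M. Herzlich, \emph{Scalar curvature and rigidity of
odd-dimensional complex hyperbolic spaces}, Math. Ann. 312 (1998), 641--657.

\bibitem[Kir]{Kir} K.-D. Kirchberg, \emph{Killing spinors on K\"ahler manifolds},
Ann. Global Anal. Geom. 11 (1993), 141--164.

\bibitem[MM]{MM} D. Maerten, V. Minerbe, \emph{A mass for asymptotically complex
hyperbolic manifolds}, arXiv preprint, November 2009.

\bibitem[MR]{MR} V. S. Matveev, S. Rosemann, \emph{Conification construction for
K\"ahler manifolds and its application in c-projective geometry}, Adv. Math. 274
(2015), 1--38.

\bibitem[Mor]{Mor} A. Moroianu, \emph{La premi\`ere valeur propre de
l'op\'erateur de Dirac sur les vari\'et\'es k\"ahl\'eriennes compactes}, Comm.
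Math. Phys. 169 (1995), 373--384.

\bibitem[Tan]{Tan} S. Tanno, \emph{Some differential equations on Riemannian
manifolds}, J. Math. Soc. Japan 30 (1978), 509--531.

\bibitem[Yau]{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31
(1978), 339--411.

\end{thebibliography}

\end{document}
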